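\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\title{Non-quasiconvergent solutions with compactly supported\\ initial data for semilinear heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper addresses the large time behaviour of bounded solutions of scalar equations
\[
u_t=\Delta u+f(u),\qquad x\in\R^N,
\]
with compactly supported initial data. If the data are nonnegative, such solutions are known to converge locally uniformly to a stationary solution, under a mild assumption on $f$. It is proved that, without the sign condition, they need not even approach the set of stationary solutions. This happens in every dimension $N\ge2$, for a single nonlinearity $f$ of class $C^\infty$ for which the rest state is linearly stable: $f(0)=0>f'(0)$.
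\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
u_t=\Delta u+f(u),\qquad x\in\R^N,
\end{equation}
where $u$ is real valued and $f(0)=0$. Formally, it is the gradient flow of the energy
\[
\int\Bigl(\tfrac12|\nabla u|^2+W(u)\Bigr)dx,\qquad W'=-f .
\]
On a bounded domain, this structure forces every bounded solution to be \emph{quasiconvergent}: all its limit profiles are stationary. On $\R^N$ the argument is not available, even for compactly supported data, since the energy goes to $-\infty$ when the rest state $0$ is invaded. The question considered here is the following.
\begin{quote}
\emph{Is every bounded solution of \eqref{eq} with compactly supported initial data convergent, or at least quasiconvergent, for the locally uniform topology?}
\end{quote}

Positive answers are known under a sign or a symmetry condition. For nonnegative data, convergence was proved by Y.~Du and H.~Matano \cite{DM} if $N=1$, and by Y.~Du and P.~Pol\'a\v{c}ik \cite{DP} in all dimensions, under a nondegeneracy condition on certain zeros of $f$. If $0$ is stable, then, again under nondegeneracy conditions, the sign is irrelevant for quasiconvergence on the line \cite{PP} and for radial solutions \cite{Prad1}. Radial solutions even converge if $f'(0)<0$ \cite{Prad2}. For $N\le2$, every bounded solution has at least one stationary limit profile \cite{GS}.

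In the other direction, bounded solutions that are not quasiconvergent have been obtained from successive collisions of kinks on the line \cite{ER,Pex}, and for supercritical powers \cite{PY}. Some of them decay at spatial infinity. In these constructions, however, each new event near the origin is prepared in a new, more remote part of the initial condition. This is impossible with compact support. To my knowledge, the question above has remained open for sign-changing data in dimension $N\ge2$.

The aim of this paper is to answer it in the negative in all these dimensions, with a smooth nonlinearity and a linearly stable rest state. Here the sequence of events is stored in the nonlinearity. Smooth non-analytic nonlinearities (depending on $x$) have been used before to prevent convergence on bounded domains, see \cite{PS}; there, quasiconvergence always holds. The proof has three parts.
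\begin{itemize}
\item A positive and a negative phase invade the rest state in different cones. Both of them survive forever, although $f$ is not odd. The difficulty is located at the junction between the two invasion fronts. It is handled by a barrier made of an odd solution, which is slowly rotated and translated (Sections \ref{sec:junction} and \ref{sec:persistence}).
\item The two phases approach two wells of equal depth through a sequence of bottlenecks, so that they take turns in having the lower energy. The origin is then invaded by each of them infinitely often (Sections \ref{sec:invasion} and \ref{sec:proof}).
\item These invasions become slower and slower, so that they do not by themselves contradict quasiconvergence. But if a symmetric solution crossed slowly from one phase to the other for all sizes of a bottleneck, this would produce a complete ordered family of symmetric stationary solutions. Such a family is excluded by Pokhozhaev-type identities (Section \ref{sec:stationary}).
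\end{itemize}

\section{Definitions, notation, and statement of the results}

\subsection{Limit profiles}

Throughout the paper, $N\ge2$, $(e_1,\dots,e_N)$ is the canonical basis, $B(z,\varrho)$ denotes a ball, and $\langle y\rangle=\sqrt{1+|y|^2}$.

\begin{definition}[quasiconvergence]
For a bounded solution $u$ of \eqref{eq}, let $\omega(u)$ denote the set of locally uniform limits of sequences $u(\cdot,t_n)$ with $t_n\to+\infty$. The solution is \emph{quasiconvergent} if every element of $\omega(u)$ is a stationary solution.
\end{definition}

By parabolic regularity, a quasiconvergent solution satisfies
\begin{equation}\label{star}
\|u_t(\cdot,t)\|_*\to0\quad\text{as }t\to+\infty,\qquad\text{where }\|w\|_*=\sup_x e^{-|x|}|w(x)|.
\end{equation}

\begin{definition}[symmetric function]
A function on $\R^N$ is \emph{symmetric} if it depends only on $|x_1|$ and $|(x_2,\dots,x_N)|$.
\end{definition}

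\subsection{Main result}

\begin{theorem}[failure of quasiconvergence]\label{thm}
There exists $f$ in $C^\infty(\R)$, with $f(0)=0$ and $f'(0)<0$, such that, for every $N\ge2$, equation \eqref{eq} has a bounded solution with initial condition in $C_c^\infty(\R^N)$ which is not quasiconvergent.
\end{theorem}

\subsection{Additional results}

The function $f$ constructed below has nine zeros. All are simple, except the two outermost ones $\pm m$, where $f$ is flat. The behaviour of Theorem \ref{thm} is not tied to one particular initial condition. Let $\cU_N$ be the set of compactly supported functions described by the inequalities of Definition \ref{def:data}, with the uniform distance, and let $\cU_N^{\rm sym}$ be the set of its symmetric elements.

\begin{proposition}[abundance of examples]\label{prop:generic}
For this function $f$ and every $N\ge2$, the following conclusions hold.
\begin{enumerate}
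\item For every initial condition in $\cU_N$, the solution satisfies $|u|\le m$, and both constants $m$ and $-m$ belong to $\omega(u)$.
\item For every initial condition in a dense $G_\delta$ subset of $\cU_N^{\rm sym}$, which contains a smooth function, $\limsup_{t\to+\infty}\|u_t(\cdot,t)\|_*>0$.
\end{enumerate}
\end{proposition}

\begin{remark}
The flatness of $f$ at $\pm m$ is essential to the construction. Nothing is claimed about analytic nonlinearities, about nonlinearities having only simple zeros, or about $N=1$.
\end{remark}

\section{Preliminaries}

Subsolutions are locally Lipschitz and are understood in the weak sense. The maximum of two subsolutions is thus a subsolution.

\subsection{Moving balls}

The following is a form of a classical construction, see \cite{AW}.

\begin{lemma}[moving balls]\label{lem:ball}
Let $f$ be Lipschitz, let $k_0<k_1$ satisfy $f(k_0)\ge0$ and $f(k_1)\ge0$, and let $\gamma\in\R$. Assume that a continuous function $H$ satisfies $H(k_1)>0$ and, on $[k_0,k_1)$,
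\[
P(u):=\int_u^{k_1}H>0\qquad\text{and}\qquad f-H\ge\gamma\sqrt{2P}.
\]
Then there exist $\ell>0$ and a continuous nondecreasing function $\psi$, determined by $H$, equal to $k_0$ on $(-\infty,0]$ and to $k_1$ on $[\ell,+\infty)$, such that $\psi(\varrho(t)-|x-z(t)|)$ is a subsolution of \eqref{eq} whenever
\[
\varrho>\ell\qquad\text{and}\qquad\varrho'+|z'|+\frac{N-1}{\varrho-\ell}\le\gamma .
\]
\end{lemma}

\begin{proof}
The solution of $\psi'=\sqrt{2P(\psi)}$, $\psi(0)=k_0$, reaches $k_1$ with zero derivative at a finite point $\ell$. On $(0,\ell)$ it satisfies $\psi''=-H(\psi)$, hence $\psi''-\gamma\psi'+f(\psi)\ge0$. The corner at $0$ is convex. The conclusion follows by substitution.
\end{proof}

Such a function $\psi$ will be called a \emph{profile from $k_0$ to $k_1$ with speed $\gamma$}.

\subsection{Admissible nonlinearities}

Let
\[
g(u)=12u(1-u^2)(4u^2-1),\qquad\text{so that}\qquad\int_u^1g=(1-u^2)^2(1+8u^2),
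\]
$g'(0)=-12$, and $g'(\pm1)=-72$. Two solutions in dimension one will be used. The function
\[
U(s)=(1+e^{8s})^{-1/2}\qquad\text{satisfies}\qquad U''+U'+g(U)=0;
\]
it is a front through which $1$ invades $0$ at speed $1$. The increasing odd solution $\Psi$ of $\Psi''+g(\Psi)=0$ with limits $\pm1$ is a standing front. Both approach their limits exponentially, together with their derivatives, and $|U''|\le C|U'|$ and $|\Psi''|\le C\Psi'$.

Let us introduce the constants
\[
\eta=2^{-14},\qquad\delta=\frac\eta{2000},\qquad c=\frac{\sqrt\eta}{10},\qquad\sigma=\frac c{64},
\]
and, for a small positive $\lambda$, the levels
\[
k=1-\frac\lambda4,\qquad b=1+\frac\lambda2,\qquad m=1+\lambda .
\]
Let $\chi$ be smooth, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,+\infty)$, with $\chi'<0$ in between. Let $f_*$ be the odd function on $[-b,b]$ which is equal to $g$ on $[-1,1]$ and is given on $[1,b]$ by
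\[
f_*(u)=\chi\Bigl(\frac{u-1}{\delta\lambda}\Bigr)g(u)+\Bigl(1-\chi\Bigl(\frac{u-1}{\delta\lambda}\Bigr)\Bigr)\eta\,(u-1).
\]
For small $\lambda$,
\begin{equation}\label{fstar}
\eta(u-1)-\frac{\eta\lambda}{20}\le f_*(u)\le\eta(u-1)\qquad\text{on }[1,b].
\end{equation}
Moreover $f_*$ has exactly one zero in $(1,b]$, and it is simple. Indeed, $f_*(1+\lambda y)/(\lambda y)$ converges in $C^1$ to $\eta-(72+\eta)\chi(y/\delta)$ as $\lambda\to0$.

\begin{definition}[admissible nonlinearity]
A smooth function $f$ is \emph{admissible} if $f=f_*$ on $[-b,b]$, $f(\pm m)=0$, and
\[
0\le\sgn(u)f(u)\le\eta(|u|-1)\qquad\text{for }b\le|u|\le m.
\]
It is \emph{truncated, with endpoints $-p_-$ and $p_+$}, where $p_\pm\in(b,m)$, if in addition $f<0$ on $(-p_-,-b]$, $f>0$ on $[b,p_+)$, and $f=0$ outside $(-p_-,p_+)$.
\end{definition}

The admissible class is invariant under the change of $f(u)$ into $-f(-u)$.

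\begin{lemma}[slow retreat and faster advance]\label{lem:profiles}
If $\lambda$ is small enough, there exist a profile $\psi_{\rm ret}$ from $-m$ to $k$ with speed $-\sigma$, and a profile $\psi_{\rm adv}$ from $k$ to $b$ with speed $c$, common to all admissible nonlinearities.
\end{lemma}

\begin{proof}
For $\psi_{\rm ret}$, let $\underline f$ be equal to $f_*$ on $[-b,k]$ and to $\eta(u+1)$ on $[-m,-b]$, so that $f\ge\underline f$. Take $H=\underline f+\sigma(\frac12-|u|)^+$. Then $P>0$ on $[\frac12,k)$, $P\ge\frac12$ on $[-\frac12,\frac12]$, and $P\ge\sigma/4-O(\lambda^2)>0$ on $[-m,-\frac12]$. In particular $f-H\ge-\sigma\sqrt{2P}$.

For $\psi_{\rm adv}$, take $H=\eta(u-1)^+-\eta\lambda/10$. Then $0<2P\le\eta\lambda^2/4$ on $[k,b)$. By \eqref{fstar}, $f-H\ge\eta\lambda/20\ge c\sqrt{2P}$.
\end{proof}

From now on $\lambda$ is fixed; it does not depend on $N$. The second part of this proof, the expression of $\int_u^1g$, and the oddness of $f_*$ show that
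\begin{equation}\label{area}
\int_u^bf_*>0\qquad\text{for all }u\text{ in }(-b,b).
\end{equation}

\subsection{Admissible initial conditions}

Since the equation is autonomous, the initial time is arbitrary. It is convenient to take it equal to a large quantity $T$, depending only on $N$, which is chosen in Section \ref{sec:persistence}. Let
\[
\beta=\frac\pi{32},\qquad R_T=T+\tfrac12T^{3/4},\qquad e_+=e_1,\qquad e_-=e_2,
\]
and let $\Gamma_\pm$ be the closed cone of vectors making an angle at most $6\beta$ with $e_\pm$.

\begin{definition}[the set $\cU_N$]\label{def:data}
A continuous function $u_0$ belongs to $\cU_N$ if:
\begin{itemize}
\item $|u_0|\le b$ everywhere, $|u_0|\le1$ for $|x|\ge cT$, and $u_0=0$ for $|x|\ge R_T+1$;
\item $\pm u_0\ge0$ on $\Gamma_\pm$, and $\pm u_0\ge1$ on $\Gamma_\pm\cap\{1\le|x|\le R_T\}$;
\item $\pm u_0=b$ on $B(\frac12cTe_\pm,\frac1{64}cT)$.
\end{itemize}
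\end{definition}

The sets $\cU_N$ and $\cU_N^{\rm sym}$ are complete metric spaces. Since $12\beta<\pi/2$, the second one contains smooth functions. If $f$ is admissible and $u(\cdot,T)\in\cU_N$, then $|u|\le m$ for all $t\ge T$.

\section{Junction between two opposite fronts}\label{sec:junction}

\subsection{Statement}

In this section the points of $\R^N$ are written $x=(x',Y)$, with $x'$ in $\R^{N-1}$, and
\[
X=|x'|,\qquad R=\sqrt{X^2+Y^2}.
\]

\begin{proposition}[an odd solution]\label{prop:odd}
The equation $v_t=\Delta v+g(v)$ has a solution $v(X,Y,t)$, odd in $Y$, with $0\le v<1$ for $Y\ge0$, such that the following holds for large $t$, with positive constants $C$ and $\mu$ and with $A=Xv_Y-Yv_X$.
\begin{enumerate}
\item $|v|\le Ce^{-\mu(R-t)}$.
\item $1-v\le\exp\bigl(-\mu\min(Y,t-R)+C\sqrt t\,\bigr)$ for $Y\ge0$.
\item $A\ge|v_X|$ and $A\ge Xv_Y$.
\item For every $\nu>0$, $A\ge e^{-C_\nu\sqrt t}$ wherever $X\ge t/8$ and $\nu\le|v|\le1-\nu$.
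\end{enumerate}
\end{proposition}

\subsection{Position of the front}

\begin{proof}[Proof of conclusions 1 and 2]
Following P.~C.~Fife and J.~B.~McLeod \cite{FM}, consider, for small $\kappa>0$ and $\varrho(t)\ge1/\kappa$,
\[
w=U(s-\varrho(t))-\kappa,\qquad s=\langle x-z(t)\rangle .
\]
Since $g'\le-1$ near $0$ and $1$, we have $g(U)-g(U-\kappa)\le\kappa(C|U'|-1)$. Hence
\[
w_t-\Delta w-g(w)\le|U'|\Bigl(\varrho'+|z'|-1+\frac Cs+C\kappa\Bigr)-\kappa .
\]
Where $s\le\varrho/2$, the factor $|U'|$ is at most $4e^{-4/\kappa}$. Therefore $w$ is a subsolution as soon as
\[
\varrho'+|z'|\le1-M\kappa,
\]
with $M$ depending only on $N$. In addition, $w\ge1-2\kappa$ on $B(z,\varrho/2)$, and $w\le0$ outside $B(z,2\varrho)$. So $w$ is a subsolution of the Dirichlet problem in $\{Y>0\}$ as long as this last ball lies in the half-space.

Fix a small $\kappa_0$ such that $M\kappa_0\le\frac14$ and $g'\le-1$ on $[1-2\kappa_0,1]$. Let $w_0$ be the subsolution with parameters $\kappa_0$, $\varrho_0(t)=1/\kappa_0+t/4$ and $z_0(t)=(0,2\varrho_0(t))$, and let $d=2/\kappa_0$. In $\{Y>0\}$, choose $v(\cdot,0)\ge w_0(\cdot,0)$ smooth, compactly supported, with values in $[0,1)$, radial and nonincreasing about the point $(0,d)$. Extend it as an odd function of $Y$. Comparison with planar fronts in all directions gives $|v|\le U(R-t-C)$, which is conclusion 1.

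Where $v\ge1-2\kappa_0$, the function $1-v$ is a subsolution of $y_t=\Delta y-y$. Consequently,
\begin{equation}\label{relax}
v\ge1-2\kappa_0\ \text{ on }B(x,L)\times[t-L,t]\quad\Longrightarrow\quad1-v(x,t)\le Ce^{-\mu L}.
\end{equation}
From $v\ge w_0$ we get $v\ge1-2\kappa_0$ on $B(z_0(t),t/8)$. Apply \eqref{relax} with $L=t/32$: for all small $\kappa$, at time $64/\kappa$, the inequality $v\ge1-\kappa$ holds on the ball of centre $z_0$ and radius $2/\kappa$. From this time on, use the subsolution with parameters $\kappa$ and $\varrho=1/\kappa$. Move its centre along a segment, at speed $1-M\kappa$, to any prescribed point where $Y\ge2/\kappa$, and leave it there. With $\kappa=t^{-1/2}$ this gives
\[
v(X,Y,t')\ge1-2\kappa_0\qquad\text{if }Y\ge2\sqrt t\ \text{ and }\ R+C\sqrt t\le t'\le t.
\]
Conclusion 2 now follows from \eqref{relax}.
\end{proof}

\subsection{Monotonicity under rotations}

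\begin{proof}[Proof of conclusions 3 and 4]
The two functions $-\partial_1v$ and $x_1v_Y-(Y-d)\partial_1v$ solve the linearized equation and grow at most linearly. They are nonnegative on the parabolic boundary of $\{x_1>0,\ Y>0\}$, hence inside. Thus $v_X\le0$ and $A\ge d|v_X|$ for $Y\ge0$. Since $d\ge1$ and $v$ is odd in $Y$, conclusion 3 follows.

Consider a point as in conclusion 4, with $Y\ge0$. By conclusions 1 and 2, $R\le t+C$, and either $Y\le C\sqrt t$ or $R\ge t-C\sqrt t$. Let $t'=t-\sqrt t$. Since $X\ge t/8$, conclusion 2 gives
\[
v\bigl(X-C_2\sqrt t,\ Y+C_1\sqrt t,\ t'\bigr)\ge\tfrac34
\]
if $C_1$, and then $C_2$, are large enough. Starting from this point, decrease $Y$ in the first case, or increase $X$ in the second one. After a distance $O(\sqrt t)$ we reach a point where $v(\cdot,t')\le\frac14$. By conclusion 3, $A(\cdot,t')\ge1/(C\sqrt t)$ somewhere on this segment.

The function $x_1v_Y-Y\partial_1v=(x_1/X)A$ is a nonnegative solution, in $\{x_1>0\}$, of a heat equation with bounded potential. A chain of $O(\sqrt t)$ parabolic Harnack inequalities of unit size carries the lower bound from time $t'$ to the point under consideration. Conclusion 4 is proved.
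\end{proof}

\section{Both phases persist}\label{sec:persistence}

\subsection{Statement}

\begin{proposition}[persistence]\label{prop:persistence}
If $T$ is large enough, depending only on $N$, then for every admissible $f$, every solution with $u(\cdot,T)$ in $\cU_N$, and every $t\ge T$,
\[
\pm u(\cdot,t)\ge b\qquad\text{on }B\bigl(\tfrac12ct\,e_\pm,\ \tfrac1{128}ct\bigr).
\]
\end{proposition}

It is enough to deal with the sign $+$. Everywhere in this section $t\ge T$, and $T$ is increased when necessary.

\subsection{Set-up for the proof}

Let $r=|x|$, let $\vartheta\in[0,\pi]$ be the angle between $x$ and $e_+$, and let $\rho=r\sin\vartheta$. With $K=10^4N$, set
\[
\alpha=4\beta+Kt^{-1/5},\qquad X=r\cos(\alpha-\vartheta)+\tfrac K3t^{3/5},\qquad Y=r\sin(\alpha-\vartheta)+t^{4/5}.
\]
At each time, $(X,Y)$ are Euclidean coordinates in the half-plane of the variables $(x_1,\rho)$. Set also
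\[
\tilde\alpha=\alpha-t^{-1/4},\qquad\mathcal C_t=\tfrac t8e_++\{\vartheta\le\tilde\alpha\},\qquad L=\tfrac t8\sin\tilde\alpha+t^{4/5}+\tfrac12t^{3/4}.
\]
The barrier is made of four pieces $P_i$, each used on a domain $D_i$:
\[
\begin{array}{ll}
P_0=-U(r-t-t^{3/4}),&D_0=\{r\ge t/32\},\\[3pt]
P_1=v(X,Y,t),&D_1=\{r\ge t/4,\ 2\beta\le\vartheta\le6\beta\},\\[3pt]
P_2=U\bigl(r-t+t^{4/5}\sin\frac{3\beta}2\bigr),&D_2=\{r\ge t/4,\ \vartheta\le3\beta\},\\[3pt]
P_3=\Psi\bigl(L-\langle\dist(x,\mathcal C_t)\rangle\bigr),\qquad&D_3=\{t/32\le r\le3t/4\}.
\end{array}
\]
They describe, in this order, the negative front, the junction, the positive front, and the interface between the two phases behind the fronts.

Let $h_0=1$. For $i=1,2,3$, let $h_i$ be a smooth function of $x/t$, with values in $[1,2]$, independent of $r$ for $r\ge t$, equal to $2$ on $\partial D_i\setminus\partial D_0$, and such that
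\[
\begin{gathered}
h_1=1\text{ on }\{r\ge\tfrac t2,\ \tfrac{5\beta}2\le\vartheta\le\tfrac{11\beta}2\},\qquad
h_2=1\text{ on }\{r\ge\tfrac t2,\ \vartheta\le\tfrac{5\beta}2\},\\
h_3=1\text{ on }\{r\le\tfrac t2\}.
\end{gathered}
\]
With $q=\exp(-t^{2/3})$, the barrier is defined on $D_0$ by
\[
\underline u(x,t)=\max\{P_i-qh_i:\ (x,t)\in D_i\}.
\]
The notation $o(q)$ refers to the limit $t\to+\infty$ and is uniform in $x$. Observe that $e^{-\mu t^{3/4}}=o(q)$, whereas $q=o(e^{-C\sqrt t})$.

\subsection{Differential inequalities}

\begin{lemma}[each piece is a subsolution]\label{lem:pieces}
For every admissible $f$, the function $P_i-qh_i$ is a subsolution of \eqref{eq} in $D_i$.
\end{lemma}

\begin{proof}
Write $\cN[P]=P_t-\Delta P-g(P)$. Fix $\nu>0$ such that $f_*'\le-1$ within distance $2\nu$ of $\{0,\pm1\}$. We claim that, in $D_i$,
\begin{equation}\label{gain}
\cN[P_i]\le o(q),\qquad\text{and}\qquad\cN[P_i]\le-e^{-C\sqrt t}\ \text{ where }\dist(P_i,\{0,\pm1\})\ge\nu .
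\end{equation}
For $i=0$ and $i=2$ this follows from
\[
\cN[P_0]=-|U'|\Bigl(\tfrac34t^{-1/4}+\frac{N-1}r\Bigr),\qquad
\cN[P_2]=-|U'|\Bigl(\tfrac45t^{-1/5}\sin\tfrac{3\beta}2-\frac{N-1}r\Bigr).
\]

For $i=1$, since $|\alpha'|=\frac K5t^{-6/5}$, the definitions give
\[
X_t=|\alpha'|Y,\qquad Y_t=-|\alpha'|X+a,\qquad\rho=X\sin\alpha-Y\cos\alpha+\rho_0,
\]
with $0<a(t)\le t^{-1/5}$ and $|\rho_0(t)|\le t^{4/5}$. The Laplacian of $P_1$ contains the term $\frac{N-2}\rho\partial_\rho P_1$, where $\partial_\rho=\sin\alpha\,\partial_X-\cos\alpha\,\partial_Y$. The equation of $v$ contains instead $\frac{N-2}Xv_X$. Hence
\[
\cN[P_1]=-|\alpha'|A+av_Y+(N-2)\frac{A\cos\alpha+\rho_0v_X}{X\rho}.
\]
In $D_1$ we have $X\ge t/8$ and $\rho\ge t/32$. By conclusion 3 of Proposition \ref{prop:odd},
\[
\cN[P_1]\le\bigl(-\tfrac K5+8+512N\bigr)t^{-6/5}A\le-t^{-6/5}A,
\]
and \eqref{gain} follows from conclusion 4.

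For $i=3$, let $D=\dist(x,\mathcal C_t)$ and $s=\langle D\rangle$. Since $\mathcal C_t$ is convex, $D^2$ is of class $C^{1,1}$ in $x$, and $\Delta s\le N/s$. Moreover $|\nabla s|^2=1-s^{-2}$. The vertex of $\mathcal C_t$ advances at speed $\frac18$ and its aperture decreases, so that $D_t\ge\frac18\sin\tilde\alpha$ where $D>0$. On the other hand $L'\le\frac18\sin\tilde\alpha-2t^{-1/5}$. Thus
\[
\cN[P_3]=\Psi'\cdot(L'-s_t+\Delta s)+\Psi''s^{-2}\le\Psi'\cdot\bigl(-2t^{-1/5}+C/s\bigr).
\]
This is at most $-t^{-1/5}\Psi'$ where $s\ge L/2$. Elsewhere, $\Psi'$ and $1-P_3$ are exponentially small in $t$. This proves \eqref{gain}.

Now the function $w=P_i-qh_i$ satisfies
\[
w_t-\Delta w-f(w)=\cN[P_i]+f_*(P_i)-f_*(P_i-qh_i)+o(q).
\]
Where $P_i$ is within $\nu$ of $\{0,\pm1\}$, the difference of the values of $f_*$ is at most $-q$. Elsewhere it is $O(q)$. In both cases the right-hand side is negative by \eqref{gain}.
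\end{proof}

\subsection{Matching}

Let us collect the information on the values of the pieces. In $D_1$,
\begin{equation}\label{R}
R=\sqrt{X^2+Y^2}=r+t^{4/5}\sin(4\beta-\vartheta)+O(t^{3/5}).
\end{equation}
The sign of $P_1$ is that of $Y$. With $l=t^{3/4}/10$, Proposition \ref{prop:odd} gives
\begin{equation}\label{P1}
P_1=\pm1+o(q)\ \text{ if }\min(\pm Y,\,t-R)\ge l,\qquad P_1=o(q)\ \text{ if }R-t\ge l.
\end{equation}
Let $Z=r\sin(\tilde\alpha-\vartheta)+t^{4/5}+\frac12t^{3/4}$. Then $\dist(x,\mathcal C_t)\ge(L-Z)^+$, with equality if $r\ge t/4$ and $\vartheta\le6\beta$. Besides, $\dist(x,\mathcal C_t)\ge3t/32\ge L+t/32$ if $r=t/32$. It follows that, in $D_3$,
\begin{equation}\label{P3}
\begin{aligned}
P_3&=1+o(q)&&\text{if }r\ge t/4\text{ and }\vartheta\le3\beta,\\
P_3&=-1+o(q)&&\text{if }\vartheta\ge5\beta\text{ or }r=t/32 .
\end{aligned}
\end{equation}
Finally, in $D_1\cap D_3$,
\begin{equation}\label{ZY}
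P_3=\pm1+o(q)\ \text{ if }\pm Z\ge l,\qquad Z-Y=t^{3/4}\Bigl(\frac12-\frac rt\cos(\alpha-\vartheta)+o(1)\Bigr).
\end{equation}

\begin{lemma}[the barrier is a subsolution]\label{lem:matching}
The function $\underline u$ is a subsolution of \eqref{eq} in $D_0$.
\end{lemma}

\begin{proof}
It suffices to find, at each point of $\partial D_i\setminus\partial D_0$, an index $j$ such that this point is interior to $D_j$, $h_j=1$, and $P_i\le P_j+o(q)$. Indeed $h_i=2$ there, so that the piece $i$ does not contribute to the maximum near this point, and Lemma \ref{lem:pieces} applies.
\begin{itemize}
\item \emph{$i=1$ and $\vartheta=6\beta$.} Take $j=0$. If $r\le t+t^{4/5}\sin\beta$, then $P_1=-1+o(q)$ by \eqref{R} and \eqref{P1}. Otherwise $P_1\le0$ and $P_0=o(q)$.
\item \emph{$i\in\{1,2\}$, $r\le t/2$ and $\vartheta\le3\beta$.} Take $j=3$ and use \eqref{P3}.
\item \emph{$i=1$ and $r=t/4$.} Take $j=3$. By \eqref{ZY}, $Z\ge Y+2l$. So either $Y\le-l$ and $P_1=-1+o(q)$, or $Z\ge l$ and $P_3=1+o(q)$.
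\item \emph{$i=1$, $r\ge t/2$ and $\vartheta=2\beta$.} Take $j=2$. If $r\le t-t^{4/5}\sin\frac{7\beta}4$, then $P_2=1+o(q)$. Otherwise $P_1=o(q)$ and $P_2>0$.
\item \emph{$i=2$, $r\ge t/2$ and $\vartheta=3\beta$.} Take $j=1$. If $r\le t-t^{4/5}\sin\frac{5\beta}4$, then $P_1=1+o(q)$. Otherwise $P_2=o(q)$ and $P_1\ge0$.
\item \emph{$i=3$ and $r=3t/4$.} If $\vartheta\le5\beta/2$, take $j=2$, since $P_2=1+o(q)$. If $\vartheta\ge11\beta/2$, take $j=0$ and use \eqref{P3}. In between take $j=1$: here $Z\le Y-2l$, so that either $P_1=1+o(q)$ or $P_3=-1+o(q)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Comparison}

\begin{proof}[Proof of Proposition \ref{prop:persistence}]
Let us first show that $u\ge\underline u$ in $D_0$. The function $(-1-u)^+$ is a subsolution of $y_t=\Delta y+\eta y$. At time $T$ it is at most $\lambda$ and is supported in $\{r\le T/64\}$. Since $2\sqrt\eta=1/64$, comparison with planar exponentials gives
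\[
u\ge-1-\lambda e^{-\sqrt\eta\,(r-t/64)}.
\]
On $\{r=t/32\}$ we have $\underline u=-1-q+o(q)$, hence $u\ge\underline u$.

At time $T$, in $D_0$, the initial condition is at least $-1$, and it vanishes for $r\ge R_T+1$. It is therefore above $P_0-q$. Outside $\Gamma_+$ it is above $P_3-qh_3$, by \eqref{P3}. In $\Gamma_+\cap\{r\le R_T\}$ it is at least $1$, hence above all pieces. In $\Gamma_+\cap\{r\ge R_T\}$ it is nonnegative, while $P_2=o(q)$ and $P_1\le o(q)$. For this last bound, note that $Y\ge0$ implies $R\ge r-O(t^{3/5})$ by \eqref{R}.

The comparison principle yields $u\ge\underline u$. In particular, by \eqref{P3},
\begin{equation}\label{cap}
u\ge k\qquad\text{on }\{r=t/2,\ \vartheta\le3\beta\}.
\end{equation}

Next fix $t_1\ge T$ and $z=\frac12ct_1e_+$. For $T\le t\le t_1$, consider the subsolution
\[
\psi_{\rm ret}\bigl(\tfrac1{16}ct_1-2\sigma t-|x-z|\bigr).
\]
It is at most $k$, and it equals $-m$ outside $\{r\ge1,\ \vartheta\le3\beta\}$. By \eqref{cap} and Definition \ref{def:data}, it is below $u$ on the parabolic boundary of $\{r\le t/2\}$, hence inside. At time $t_1$ its radius is $ct_1/32$. Since $t_1$ is arbitrary,
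\[
u(\cdot,t)\ge k\qquad\text{on }B\bigl(\tfrac12ct\,e_+,\tfrac1{64}ct\bigr),\quad\text{for all }t\ge T.
\]
In this moving ball, $u$ is therefore above the subsolution $\psi_{\rm adv}(\frac1{64}ct-|x-\frac12ct\,e_+|)$, which equals $k$ on the boundary and is at most $b$ at time $T$. Proposition \ref{prop:persistence} is proved.
\end{proof}

\section{Persistence implies invasion}\label{sec:invasion}

Let $f$ be truncated, with endpoints $-p_-$ and $p_+$. A solution starting in $\cU_N$ lies between the spatially constant solutions starting from $-b$ and $b$. On a bounded time interval it thus stays in a compact subset of $(-p_-,p_+)$, which depends neither on $N$ nor on the initial condition.

\begin{proposition}[the deeper well invades]\label{prop:invasion}
If $\pm\int_\R f>0$, then $u(\cdot,t)\to\pm p_\pm$ as $t\to+\infty$, locally uniformly in $x$ and uniformly with respect to the initial condition in $\cU_N$.
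\end{proposition}

\begin{proof}
Consider the sign $+$. Let $k'\in(b,p_+)$ be so close to $p_+$ that $\int_{-p_-}^{k'}f>0$. By \eqref{area}, $\int_u^{k'}f>0$ for all $u$ in $[-p_-,k')$. Lemma \ref{lem:ball}, with $H=f-\kappa$ and $\kappa>0$ small, provides a profile $\psi$ from $-p_-$ to $k'$ with a speed $\gamma>0$. Fix $\varrho_1>\ell$ such that $(N-1)/(\varrho_1-\ell)\le\gamma/2$.

As $\Lambda\to+\infty$, the solution starting from $b$ in $B(0,\Lambda)$ and from $-p_-$ elsewhere converges locally uniformly to the spatially constant solution starting from $b$. The latter tends to $p_+$. For $\Lambda$ large, the former therefore exceeds $k'$ on $B(0,\varrho_1)$ at some time. By Proposition \ref{prop:persistence} and comparison, there exist $t_1$ and $z$, independent of the initial condition, such that $u(\cdot,t_1)\ge k'$ on $B(z,\varrho_1)$. Then
\[
u(x,t)\ge\psi\bigl(\varrho_1+\tfrac\gamma2(t-t_1)-|x-z|\bigr)\qquad\text{for }t\ge t_1 .
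\]
Since $k'$ is arbitrarily close to $p_+$, the conclusion follows.
\end{proof}

\section{Proofs of Theorem \ref{thm} and Proposition \ref{prop:generic}}\label{sec:proof}

\subsection{Construction of the nonlinearity}

Fix levels $b<m_0<m_1<\cdots$ converging to $m$, and let $\iota_n=(-1)^n$. For $n\ge2$, let $\theta_n\ge0$ be a smooth function of integral $1$, positive exactly on the interval $\iota_n\cdot(m_{n-1},m_n)$. Choose a sequence $(\varepsilon_n)_{n\ge1}$ decreasing to $0$ such that
\[
3\varepsilon_n\|\theta_{n+1}\|_{C^n}\le2^{-n}\eta\lambda/8 .
\]
For each $N$, choose a countable dense subset of $\cU_N^{\rm sym}$ containing a smooth function. Let $(a_n)_{n\ge1}$ be a sequence in which each element of each of these subsets occurs infinitely often, and such that the dimension $N_n$ corresponding to $a_n$ is at most $n+1$.

We construct times $t_n$, and truncated nonlinearities $f_n$ with endpoints $\iota_nm_n$ and $-\iota_nm_{n-1}$, such that
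\begin{equation}\label{imbalance}
0<\iota_n\int_\R f_n<2\varepsilon_n .
\end{equation}
Such a function $f_1$ exists, since the two integrals of $|f_1|$ beyond $\pm b$ can be given any small positive values. Let $t_1=0$, and assume that $f_n$ and $t_n$ are known.

\emph{Waiting for the invasion.} By Proposition \ref{prop:invasion}, there exists $t_n'>t_n+1$ such that, for $2\le N\le n+1$, all solutions for $f_n$ starting in $\cU_N$ are defined at time $t_n'-1$ and satisfy
\begin{equation}\label{visit}
\iota_nu>m_{n-1}\qquad\text{on }B(0,n)\times[t_n',+\infty).
\end{equation}
Choose $m'\in(b,m_{n-1})$ so close to $m_{n-1}$ that, first, $|f_n|\le\eta\lambda/8$ on $\iota_{n+1}\cdot[m',m]$, and second, $\iota_{n+1}u\le m'$ up to time $t_n'$ for all solutions starting in any of the sets $\cU_N$.

\emph{Opening a bottleneck on the other side.} Let $\Theta\ge0$ be smooth, positive exactly on $\iota_{n+1}\cdot(m',m_{n+1})$, with $\|\Theta\|_{C^n}\le2^{-n}\eta\lambda/8$ and $\int\Theta<\varepsilon_{n+1}$. For $\tau$ in $[0,1]$, let
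\[
f_n^\tau=f_n+\iota_{n+1}\Bigl[\Bigl(\Bigl|\int_\R f_n\Bigr|+\varepsilon_{n+1}\Bigr)\theta_{n+1}+\tau\Theta\Bigr].
\]
These functions are admissible and depend monotonically on $\tau$, and $\|f_n^\tau-f_n\|_{C^n}\le2^{-n}$. For $\tau>0$, the function $f_n^\tau$ is truncated, with endpoints $\iota_{n+1}m_{n+1}$ and $\iota_nm_n$, and it satisfies \eqref{imbalance} at rank $n+1$. The solutions starting in $\cU_N$ are the same for $f_n^\tau$ and for $f_n$ up to time $t_n'$. If $\tau=0$ they are the same at all times, since they never reach the support of $\theta_{n+1}$.

\emph{Choosing the size of the bottleneck.} Let $u_n^\tau$ be the solution for $f_n^\tau$ starting from $a_n$. By \eqref{visit}, and by Proposition \ref{prop:invasion} applied to $f_n^1$, there exists $t_{n+1}>t_n'$ such that
\begin{equation}\label{ends}
\iota_nu_n^0(0,t_{n+1})>m_{n-1}\qquad\text{and}\qquad\iota_nu_n^1(0,t_{n+1})<-m_{n-1}.
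\end{equation}
Let
\[
S_n=\sup_{0<\tau\le1}\|\partial_tu_n^\tau(\cdot,t_{n+1})\|_* .
\]
Choose $\tau_n\in(0,1]$ for which this norm is at least $S_n/2$, and let $f_{n+1}=f_n^{\tau_n}$. This completes the induction.

The sequence $(f_n)$ converges with all its derivatives. Its limit $f$ is admissible, has no zero in $\{b\le|u|<m\}$, is flat at $\pm m$, and satisfies $\int_{-m}^mf=0$. Redefine $f$ outside $[-m,m]$ so that it remains smooth and $uf(u)<0$ there. By \eqref{area}, the potential $W(u)=\int_u^mf$ satisfies
\begin{equation}\label{W}
W(\pm m)=0\qquad\text{and}\qquad W>0\ \text{ elsewhere}.
\end{equation}
The solutions starting in $\cU_N$ are the same for $f$ and for $f_n$ up to time $t_n'$.

\subsection{Crossings cannot all be slow}

\begin{lemma}[lower bound on the time derivative]\label{lem:S}
For every $N\ge2$, there exists $\delta_N>0$ such that $S_n>2\delta_N$ for all large $n$ with $N_n=N$.
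\end{lemma}

\begin{proof}
Otherwise $S_n\to0$ along a subsequence on which $N_n=N$. The functions $u_n^\tau(\cdot,t_{n+1})$ are symmetric, and they depend continuously and monotonically on $\tau$. Let $y\in(-m,m)$ be rational. By \eqref{ends}, for large $n$, one of them, with $\tau>0$, takes the value $y$ at the origin. Call it $\varphi_{y,n}$. For fixed $n$ these functions are ordered in the same way as the values $y$.

They are bounded in $C^{2,1/2}(\R^N)$, and $f_n^\tau\to f$ on $[-m,m]$, uniformly in $\tau$. By a diagonal extraction, $\varphi_{y,n}$ converges in $C^2_{\rm loc}$ for each rational $y$. Since $S_n\to0$, the limits are stationary solutions of \eqref{eq}. This contradicts Proposition \ref{prop:liouville} below.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Conclusion 1 follows from \eqref{visit} at the times $t_n'$. For each integer $j>T$, the set of initial conditions in $\cU_N^{\rm sym}$ such that $\|u_t(\cdot,t)\|_*>\delta_N$ for some $t>j$ is open. By Lemma \ref{lem:S} and the choice of $\tau_n$, it contains the countable dense set chosen above. The intersection of these open sets has the properties stated in conclusion 2.
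\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Take the smooth initial condition of conclusion 2. The solution is bounded and does not satisfy \eqref{star}, so that it is not quasiconvergent. Moreover $f(0)=0$ and $f'(0)=-12$.
\end{proof}

\section{Ordered families of symmetric stationary solutions}\label{sec:stationary}

\begin{proposition}[no complete ordered family]\label{prop:liouville}
Let $N\ge2$, and let $f=-W'$ with $W$ smooth and satisfying \eqref{W}. There is no family $(\varphi_y)$ of symmetric stationary solutions of \eqref{eq}, indexed by the rational numbers $y$ in $(-m,m)$, which is nondecreasing in $y$ and satisfies $|\varphi_y|\le m$ and $\varphi_y(0)=y$.
\end{proposition}

\begin{proof}
Assume that such a family exists, and set $\varphi_{\pm m}=\pm m$. By the Harnack inequality, $0\le\varphi_{y'}-\varphi_y\le C_r(y'-y)$ on $B_r=B(0,r)$ for $y<y'$. So the family extends to a continuous, strictly increasing family of solutions indexed by $[-m,m]$. Let
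\[
\varphi=\varphi_0,\qquad e=\tfrac12|\nabla\varphi|^2+W(\varphi),\qquad E(r)=\int_{B_r}e .
\]

\emph{Step 1: minimality.} As is classical for such families (see \cite{AAC}), $\varphi$ minimizes the energy in every ball for its own boundary values. Indeed, there is a minimizer $w$ with values in $[-m,m]$. Let $y$ be the least number in $[0,m]$ such that $\varphi_y\ge w$. If $y$ were positive, $\varphi_y$ would touch $w$ inside the ball and not on its boundary, against the strong maximum principle. Thus $w\le\varphi$, and likewise $w\ge\varphi$.

Let $w_r$ be the radial function equal to $m$ in $B_r$ and decreasing linearly to $-m$ on $\partial B_{r+1}$. Comparing $\varphi$ with $\max(\varphi,w_r)$ gives
\begin{equation}\label{shell}
E(r)\le C\,\bigl|\{x\in B_{r+1}\setminus B_r:\ \varphi<w_r\}\bigr|\le Cr^{N-1}\qquad\text{for }r\ge1 .
\end{equation}

\emph{Step 2: the case $N=2$.} We use the Liouville argument of \cite{BCN,GG}. Along a sequence $y\to0^+$, the quotients $(\varphi_y-\varphi)/y$ converge to a positive solution $J$ of the linearized equation. The function $\partial_i\varphi$ is a bounded solution of the same equation. Hence, for every cutoff function $\zeta$,
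\[
\int\zeta^2J^2\bigl|\nabla(\partial_i\varphi/J)\bigr|^2\le4\int(\partial_i\varphi)^2|\nabla\zeta|^2 .
\]
Logarithmic cutoffs show that $\partial_i\varphi/J$ is constant. By symmetry it vanishes at the origin. Thus $\varphi\equiv0$, which contradicts \eqref{shell} since $W(0)>0$.

\emph{Step 3: for $N\ge3$, the energy concentrates near $\{x_1=0\}$.} By L.~Modica's estimate \cite{Mo1}, a bounded entire solution of $\Delta\varphi=W'(\varphi)$ with $W\ge0$ satisfies $\xi:=W(\varphi)-\frac12|\nabla\varphi|^2\ge0$. The tensor $e\,\mathrm{Id}-\nabla\varphi\otimes\nabla\varphi$ is divergence free. Testing it against the vector field $x$ gives the monotonicity formula of \cite{Mo2}:
\[
\bigl(r^{1-N}E\bigr)'=r^{-N}\int_{B_r}\xi+r^{1-N}\int_{\partial B_r}\varphi_r^2 .
\]
In view of \eqref{shell}, $r^{1-N}E(r)$ increases to a finite limit $E_\infty\ge E(1)>0$, and both terms on the right are integrable at infinity. So the integrals of $\xi$ and of $\varphi_r^2$ over $B_r$ are $o(r^{N-1})$, and
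\[
I(r):=\int_{B_r}\bigl(\xi+|\varphi_r|\,|\nabla\varphi|\bigr)=o(r^{N-1}).
\]
Now test the tensor against the field $x_1e_1$. With $\vartheta$ the angle between $x$ and $e_1$,
\[
\int_{B_r}\bigl(e-(\partial_1\varphi)^2\bigr)=r\int_{\partial B_r}\bigl(e\cos^2\vartheta-\cos\vartheta\,\partial_1\varphi\,\varphi_r\bigr).
\]
By symmetry, $|\nabla\varphi|^2=\varphi_r^2+r^{-2}\varphi_\vartheta^2$ and $\partial_1\varphi=\varphi_r\cos\vartheta-r^{-1}\varphi_\vartheta\sin\vartheta$. Since $e=|\nabla\varphi|^2+\xi$,
\[
e-(\partial_1\varphi)^2=e\cos^2\vartheta+O\bigl(\xi+|\varphi_r|\,|\nabla\varphi|\bigr).
\]
Therefore the function $F(r)=\int_{B_r}e\cos^2\vartheta$ satisfies
\[
(F/r)'\le Cr^{-2}I+r^{-1}I' .
\]
Integrating by parts on $[1,r]$, and using $N\ge3$, we get $F(r)=o(r^{N-1})$.

\emph{Step 4: contradiction.} Let $G(u)=\int_0^u\sqrt{2W}$, so that $|\nabla G(\varphi)|\le e$. By \eqref{shell}, the functions $x\mapsto G(\varphi(rx))$ are bounded in $BV(B_3)$. For $\kappa>0$, their total variation in $B_3\cap\{|x_1|>\kappa\}$ is at most $9\kappa^{-2}r^{1-N}F(3r)$, which tends to $0$. So, along a sequence $r\to+\infty$, the functions $\varphi(r\,\cdot)$ converge in measure in $B_3$ to a function which is constant on each half-ball. The two constants are equal, since $\varphi$ is even in $x_1$. Their value is a zero of $W$, since $\int_{B_3}W(\varphi(rx))\,dx\le C/r$. Assume that it is $m$; the other case is the same with signs reversed.

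For every $\kappa>0$, the set $B_{3r}\cap\{\varphi<m-\kappa\}$ has measure $o(r^N)$. So there exists $r'$ in $[r,2r]$ such that its intersection with $B_{r'+1}\setminus B_{r'}$ has measure $o(r^{N-1})$. The part of this shell where $w_{r'}>m-\kappa$ has measure at most $C\kappa r^{N-1}$. By \eqref{shell},
\[
E(r)\le E(r')\le o(r^{N-1})+C\kappa r^{N-1}.
\]
Since $\kappa$ is arbitrary, $E_\infty=0$, a contradiction.
\end{proof}

\end{document}
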